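\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Optimal convergence to the Bahouri--Chemin patch]
{A short proof of the optimal H\"older convergence of singular steady states
to the Bahouri--Chemin patch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elgindi and Huang constructed singular steady states $\phi_\eps$ of the 2D Euler
equations near the Bahouri--Chemin patch, depending on an exponent $s\in(0,1)$.
Huang and Zhang proved that they converge to the patch in $C^{1,\frac{1-s}{1+s}}$,
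depend continuously on $\eps$ in that space, and lie in no better H\"older space.
We deduce this theorem from the maximum principle, a paraboloid barrier and one
potential estimate, and we obtain the exact rate $\eps^{s/(1+s)}$. The same tools
give short proofs of stronger forms of their asymptotic expansion and their
boundary Harnack principle.
\end{abstract}
\maketitle

\section{Introduction}
The vorticity $\omega$ of an ideal incompressible fluid on the flat torus $\T^2$
evolves by
\[
 \omega_t+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega .
\]
Bounded vorticity gives a unique global solution \cite{Y}, although the velocity
need not be Lipschitz. The standard example is the Bahouri--Chemin patch \cite{BC},
the steady state with stream function
$\psi_0=\Delta^{-1}(-\sgn x_1\sgn x_2)$. The flow near its hyperbolic point
underlies ill-posedness results such as \cite{EJ}, and this is one reason to study
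the steady states close to it.

Such states can be produced from semilinear elliptic equations. Fix $0<s<1$, let
$\T^{++}=(0,\frac12)^2$, and put
\[
 g_\eps(t)=\max\{1,(\eps/t)^s\}\qquad(t>0,\ \eps\ge0).
\]
Elgindi and Huang \cite{EH} showed that there is $\eps_0>0$ such that, for
$0<\eps<\eps_0$, the problem
\begin{equation}\label{eq:phi}
 -\Delta\phi_\eps=g_\eps(\phi_\eps),\quad \phi_\eps>0\quad\text{in }\T^{++},
 \qquad \phi_\eps=0\quad\text{on }\partial\T^{++}
\end{equation}
has a solution $\phi_\eps\in C^2(\T^{++})\cap C(\overline{\T^{++}})$. Extended
oddly in each variable, it is the stream function of a steady state with unbounded
vorticity, and it tends to $\psi_0$ in $C^1(\T^2)$. Since $g_0\equiv1$, we write
$\phi_0=\psi_0$. They also introduced the positive solution $\Psi$ of
\begin{equation}\label{eq:Psi}
 -\Delta\Psi=\Psi^{-s}\quad\text{in }\R^{++}=(0,\infty)^2,\qquad
 \Psi=0\quad\text{on }\partial\R^{++},
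\end{equation}
that is homogeneous of degree $\frac2{1+s}$. Set
\[
 \alpha=\frac{1-s}{1+s},\qquad \lambda_\eps=\eps^{\frac s{1+s}},\qquad
 \Psi_\eps=\lambda_\eps\Psi,
\]
so that $-\Delta\Psi_\eps=(\eps/\Psi_\eps)^s$.

Huang and Zhang \cite{HZ} identified $C^{1,\alpha}$ as the optimal space for the
convergence. They first prove a boundary Harnack principle by developing a
De Giorgi theory for the degenerate operator
$\operatorname{div}(\Psi^2\nabla\,\cdot\,)$. From it they derive an expansion of
$\phi_\eps$ at the origin, and they finish with a compactness argument. We give a
direct proof that needs none of these three steps. From \cite{EH,HZ} we use only
the existence of $\phi_\eps$.

\subsection{Main Results}
We prove the three main results of \cite{HZ}, each in a stronger form. The first
is a pointwise description of $\phi_\eps$ in the triangle
\[
 \mathcal T=\{x\in\R^{++}:x_1+x_2<0.48\}\subset\T^{++}.
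\]

\begin{theorem}\label{thm:point}
For all sufficiently small $\eps>0$,
\begin{equation}\label{eq:sandwich}
 \max\{\Psi_\eps,\psi_0\}\le\phi_\eps\le\Psi_\eps+\psi_0\quad\text{in }\mathcal T.
\end{equation}
If $0<\sigma<\frac{2s}{1+s}$ and $\eps$ is small in terms of $s$ and $\sigma$, then
\begin{equation}\label{eq:ratio}
 \Psi_\eps(x)\le\phi_\eps(x)\le\Psi_\eps(x)\bigl(1+\eps^{-\sigma}|x|^\sigma\bigr)
 \quad\text{for }x\in\T^{++},\ |x|\le\sqrt\eps.
\end{equation}
\end{theorem}

In \cite[Theorem 1.2]{HZ}, \eqref{eq:ratio} is obtained for some $\sigma<s/100$ and
$|x|\le\sqrt\eps/\ln\frac1\eps$. The second result is an asymptotic expansion.

\begin{theorem}\label{thm:exp}
For all sufficiently small $\eps>0$,
\[
 \|\phi_\eps-\Psi_\eps-\psi_0\|_{C^{1,1-s}(B_{1/3})}\le C\eps^{s/2}\ln\tfrac1\eps .
\]
\end{theorem}

Since $1-s=\alpha+s\alpha$, this contains \cite[Theorem 1.3]{HZ}, which gives the
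bound $C\eps^{s/4}$ in $C^{1,\alpha+\sigma_0}(B_{1/3})$ for some $\sigma_0>0$.
The third result is the main theorem, \cite[Theorem 1.4]{HZ}, to which we add rates.

\begin{theorem}\label{thm:main}
The solutions of \eqref{eq:phi} have the following properties.
\begin{itemize}
\item \textbf{Continuity and convergence.} For $0\le\eps\le\delta<\eps_0$,
\begin{equation}\label{eq:lip}
 \|\phi_\delta-\phi_\eps\|_{C^{1,\alpha}(\T^2)}\le C(\lambda_\delta-\lambda_\eps).
\end{equation}
In particular $\eps\mapsto\phi_\eps$ is continuous in $C^{1,\alpha}(\T^2)$, and
$\phi_\eps\to\psi_0$ in this space as $\eps\to0$.
\item \textbf{Sharpness.} For $0<\eps<\eps_0$, we have
$\phi_\eps\notin C^{1,\beta}(\T^2)$ for every $\beta>\alpha$, and
$\|\phi_\eps-\psi_0\|_{C^{1,\alpha}(\T^2)}\ge\lambda_\eps/8$.
\end{itemize}
\end{theorem}

\subsection{The Key Method: the Comparison Principle}
Let $d$ be the distance to $\partial\T^{++}$. Comparison with a paraboloid in an
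inscribed disk gives $\phi_\eps\ge\frac14\lambda_\eps d^{1+\alpha}$. This bound is
far from sharp along the sides of the square, but it has the right order at the
corners, and it yields both halves of Theorem~\ref{thm:main}. On the diagonal it
excludes every exponent above $\alpha$. Inserted into the equation it gives
$|\Delta(\phi_\eps-\psi_0)|\le2\lambda_\eps d^{\alpha-1}$, which is exactly the
growth allowed by a $C^{1,\alpha}$ estimate. Continuity follows because $\phi_\eps$
increases with $\eps$ while $\phi_\eps/\eps$ decreases.

The boundary Harnack principle of \cite[Theorems 1.5 and B.1]{HZ} is not needed for
any of the theorems above. It too follows from a single comparison, with an explicit
exponent. Write $D_R=B_R\cap\R^{++}$.

\begin{theorem}[Boundary Harnack Principle]\label{thm:bhp}
Let $u\in C^2(D_R)$ be a bounded positive solution of $-\Delta u=u^{-s}$ that
vanishes continuously on $B_R\cap\partial\R^{++}$. Then, for $x\in D_{R/2}$,
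\[
 -C\Bigl(\frac{|x|}R\Bigr)^{\frac{2s}{1+s}}\le\frac{u(x)}{\Psi(x)}-1
 \le CR^{-\frac2{1+s}}\Bigl(\frac{|x|}R\Bigr)^{\frac{2s}{1+s}}\sup_{D_R}u .
\]
\end{theorem}

\begin{remark}
The statement of \cite[Theorem 1.5]{HZ} has $|x|^\sigma$ in place of
$(|x|/R)^\sigma$. For $R\ge1$ that version follows from ours. For small $R$ it must
be read with $(|x|/R)^\sigma$, which is what the rescaling in \cite{HZ} gives and
what is applied there.
\end{remark}

The individual tools are known. Comparison arguments for $-\Delta u=u^{-s}$ are
classical \cite{CRT,LM,dP}. Turning a lower barrier into a bound on the Laplacian,
and then into regularity, is the method of Gui and Lin \cite{GL} in smooth domains
and of \cite{EH} for the $C^1$ convergence. Lemma~\ref{lem:ball} below is the
standard interior lower bound (see \cite[Lemma 2.2]{GLZ1}), and
Lemma~\ref{lem:pot} is a case of Morrey's potential estimates \cite{M}.

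The closest later work is that of Guo, Li and Zhang, who extended the boundary
Harnack principle to Lipschitz domains \cite{GLZ1} and classified global solutions
in cones \cite{GLZ2}. In \cite{GLZ2} a solution is bounded above by another
solution plus a harmonic function; see also \cite{HLTWZ}. Our proof of
Theorem~\ref{thm:bhp} is that comparison with an explicit harmonic function, and
\eqref{eq:sandwich} is its analogue with $\psi_0$ as the second summand. The lower
bound $\phi_\eps\ge\Psi_\eps$ near the origin is due to \cite{EH}. Our contribution
is the observation that these elementary tools already reach the endpoint space,
together with the resulting rates.

\subsection{Notations}
\begin{itemize}
\item $\T^2=\R^2/\mathbb Z^2$, and $B_r(x)$ is the open disk of radius $r$ about
$x$, with $B_r=B_r(0)$. On $\T^2$, $|x-y|$ is the periodic distance.
\item Functions on $\T^{++}$ or $\R^{++}$ are extended to $\T^2$ or $\R^2$ so as to
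be odd in each variable.
\item $d(x)=\min_{i=1,2}\dist(x_i,\frac12\mathbb Z)$. In $\T^{++}$ this is the
distance to the boundary. In $\R^{++}$ we also write $\ell=x_1+x_2$.
\item $\mathcal G$ is the Green's function of $\T^2$, and
$\Delta^{-1}f=\mathcal G*f$. It is even in each variable and satisfies
$|\nabla^k\mathcal G(z)|\le C|z|^{-k}$ for $k=1,2$.
\item The positive constants $c,C$ depend only on $s$, and in Lemma~\ref{lem:pot}
only on $\beta$.
\item We often use $1+\alpha=\frac2{1+s}$, $1-\alpha=\frac{2s}{1+s}$ and
$\lambda_\eps^{1+s}=\eps^s$.
\end{itemize}

\subsection{Organization of the Paper}
Section~\ref{sec:tools} contains three lemmas and the proof of
Theorem~\ref{thm:bhp}. Section~\ref{sec:proofs} proves
Theorems~\ref{thm:point}--\ref{thm:main}, and the Appendix proves the bounds on
$\psi_0$ and $\Psi$. \emph{The complete proof of the main theorem consists of
Sections~\ref{sec:comp}, \ref{sec:pot} and \ref{sec:main}.} It uses neither $\Psi$
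nor the Appendix.

\section{The comparison principle and the potential estimate}\label{sec:tools}

\subsection{Comparison and the Interior Lower Bound}\label{sec:comp}

\begin{lemma}[Comparison]\label{lem:comp}
Let $\Omega$ be a bounded open set and let $g$ be nonincreasing on $(0,\infty)$.
Suppose that $u,v\in C^2(\Omega)$ are positive, that $-\Delta u\le g(u)$ and
$-\Delta v\ge g(v)$, and that $\limsup(u-v)\le0$ at every point of $\partial\Omega$.
Then $u\le v$ in $\Omega$.
\end{lemma}

\begin{proof}
On the open set $\{u>v\}$ the function $u-v$ is subharmonic, and its upper limits
on the boundary of this set are at most $0$. By the maximum principle the set is
empty.
\end{proof}

\begin{lemma}[Interior lower bound]\label{lem:ball}
For $0<\eps<\eps_0$ we have, in $\T^{++}$,
\[
 \phi_\eps\ge\tfrac14\lambda_\eps d^{1+\alpha},\qquad
 (\eps/\phi_\eps)^s\le2\lambda_\eps d^{\alpha-1}.
\]
\end{lemma}

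\begin{proof}
Fix $x\in\T^{++}$ and let $d=d(x)$. Define $m>0$ by $4m/d^2=(\eps/m)^s$, that is,
$m=4^{-1/(1+s)}\lambda_\eps d^{1+\alpha}$. The paraboloid
$p(y)=m(1-|y-x|^2/d^2)$ vanishes on $\partial B_d(x)$, and in $B_d(x)$ it satisfies
\[
 -\Delta p=4m/d^2=(\eps/m)^s\le g_\eps(p).
\]
Lemma~\ref{lem:comp} gives $\phi_\eps(x)\ge m$. Hence also
$(\eps/\phi_\eps(x))^s\le4m/d^2\le2\lambda_\eps d^{\alpha-1}$.
\end{proof}

\subsection{The Potential Estimate}\label{sec:pot}

\begin{lemma}\label{lem:pot}
Let $0<\beta<1$, and let $f$ be a measurable function on $\T^2$, odd in each
variable, with $|f|\le Ad^{\beta-1}$. Then $v=\Delta^{-1}f$ vanishes on
$\partial\T^{++}$ and
\[
 \|v\|_{C^{1,\beta}(\T^2)}\le CA .
\]
The same bound holds for every $u\in C^2(\T^{++})\cap C(\overline{\T^{++}})$ that
vanishes on $\partial\T^{++}$ and satisfies $|\Delta u|\le Ad^{\beta-1}$ in
$\T^{++}$.
\end{lemma}

\begin{proof}
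Since $d(y)^{\beta-1}\le\sum_i\dist(y_i,\frac12\mathbb Z)^{\beta-1}$, integration
in one variable at a time gives $\int_{B_\rho(x)}|f|\le CA\rho^{1+\beta}$ for all
$x\in\T^2$ and $\rho>0$. Summing over dyadic annuli and using $0<\beta<1$, we get
\[
 \int_{|y-x|<\rho}\frac{|f(y)|}{|x-y|}\,dy\le CA\rho^\beta,\qquad
 \int_{|y-x|\ge\rho}\frac{|f(y)|}{|x-y|^2}\,dy\le CA\rho^{\beta-1}.
\]
The first bound, with $\rho=1$, shows that $\nabla v=\nabla\mathcal G*f$ is bounded
by $CA$. Now let $\rho=|x-x'|$. Applying the mean value theorem to
$\nabla\mathcal G$ where $|y-x|\ge2\rho$, we find
\begin{align*}
 |\nabla v(x)-\nabla v(x')|
 &\le C\int_{|y-x|<2\rho}\frac{|f(y)|}{|x-y|}\,dy
   +C\int_{|y-x'|<3\rho}\frac{|f(y)|}{|x'-y|}\,dy\\
 &\quad+C\rho\int_{|y-x|\ge2\rho}\frac{|f(y)|}{|x-y|^2}\,dy
 \ \le\ CA\rho^\beta .
\end{align*}
The function $v$ is periodic and odd in each variable, so it vanishes on
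$\partial\T^{++}$. Thus $|v|\le CA$ as well.

For the last claim, let $f$ be the odd extension of $\Delta u|_{\T^{++}}$. It has
mean zero, so $\Delta v=f$ in the sense of distributions. Then $u-v$ is harmonic in
$\T^{++}$ and zero on the boundary, and therefore $u=v$.
\end{proof}

Since $1\le d^{\beta-1}$, the lemma shows in particular that
$\psi_0\in C^{1,\beta}(\T^2)$ for every $\beta<1$.

\subsection{Proof of Theorem \ref{thm:bhp}}
Let $\rho=3R/4$ and $\zeta=(x_1+ix_2)^2/\rho^2$. The function
\[
 H(x)=\frac2\pi\arg\frac{1+\zeta}{1-\zeta}
 =\frac2\pi\arctan\frac{4\rho^2x_1x_2}{\rho^4-|x|^4}
\]
is positive and harmonic in $D_\rho$, tends to $1$ on the open circular arc, and is
at most $Cx_1x_2/R^2$ in $D_{R/2}$.

Let $u_1,u_2$ both satisfy the hypotheses of the theorem, and put
$M=\sup_{D_R}u_1$. Then $-\Delta(u_2+MH)=u_2^{-s}\ge(u_2+MH)^{-s}$. Moreover
$\limsup(u_1-u_2-MH)\le0$ on $\partial D_\rho$, because $u_1\to0$ on the closed
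straight sides and $H\to1$ on the open arc. Lemma~\ref{lem:comp} gives
$u_1-u_2\le MH$. Taking $(u_1,u_2)=(u,\Psi)$ and then $(\Psi,u)$, we obtain
\[
 -CR^{\alpha-1}x_1x_2\le u-\Psi\le CR^{-2}x_1x_2\sup_{D_R}u\quad\text{in }D_{R/2}.
\]
It remains to divide by $\Psi$, which is at least $c\,x_1x_2|x|^{\alpha-1}$ by
Lemma~\ref{lem:Psi}.\qed

\section{Sharp regularity and optimal convergence}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:point}}
We apply Lemma~\ref{lem:comp} three times with $g=g_\eps$. First,
$-\Delta\psi_0=1\le g_\eps(\psi_0)$, so $\psi_0\le\phi_\eps$ in $\T^{++}$. Second,
\[
 -\Delta(\Psi_\eps+\psi_0)=(\eps/\Psi_\eps)^s+1\ge g_\eps(\Psi_\eps+\psi_0),
\]
so $\phi_\eps\le\Psi_\eps+\psi_0$ in $\T^{++}$. Third,
$-\Delta\Psi_\eps\le g_\eps(\Psi_\eps)$. On the hypotenuse of $\mathcal T$,
Lemmas~\ref{lem:psi0} and \ref{lem:Psi} give, for small $\eps$,
\[
 \Psi_\eps\le C\lambda_\eps x_1x_2\le c\,x_1x_2\le\psi_0\le\phi_\eps ,
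\]
and on the other two sides $\Psi_\eps=\phi_\eps=0$. Hence $\Psi_\eps\le\phi_\eps$
in $\mathcal T$, which proves \eqref{eq:sandwich}.

Now let $r=|x|\le\sqrt\eps$. The function $r^{1-\alpha-\sigma}\ln\frac1r$ is
increasing near $0$, and $\lambda_\eps=(\sqrt\eps)^{1-\alpha}$. By
\eqref{eq:sandwich} and the same two lemmas,
\[
 0\le\frac{\phi_\eps}{\Psi_\eps}-1\le\frac{\psi_0}{\Psi_\eps}
 \le C\lambda_\eps^{-1}r^{1-\alpha}\ln\tfrac1r
 \le C\eps^{-\sigma/2}r^\sigma\ln\tfrac1\eps\le\eps^{-\sigma}r^\sigma
\]
when $\eps$ is small. This is \eqref{eq:ratio}.\qed

\subsection{Proof of Theorem \ref{thm:exp}}
In $\mathcal T$ put
\[
 W=\Psi_\eps+\psi_0-\phi_\eps,\qquad a=(\eps/\Psi_\eps)^s,\qquad
 b=(\eps/\phi_\eps)^s .
\]
By \eqref{eq:sandwich}, $0\le W\le\Psi_\eps\le C\lambda_\eps$ and $b\le a$. The mean
value theorem and \eqref{eq:sandwich} also give
$a-b\le s\eps^s\Psi_\eps^{-1-s}\psi_0=s\Psi^{-1-s}\psi_0$. Therefore
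\[
 f:=-\Delta W=a+1-\max\{1,b\}=(a-b)+\min\{1,b\}
\]
satisfies
\[
 0\le f\le\min\bigl\{\lambda_\eps\Psi^{-s},\ 1+\Psi^{-1-s}\psi_0\bigr\}.
\]
Let $\mu=\min\{x_1,x_2\}$, so that $d\le\mu\le\ell<\frac12$ and
$\frac12\mu\ell\le x_1x_2\le\mu\ell$. Lemmas~\ref{lem:psi0} and \ref{lem:Psi} give
$\psi_0\le\mu\ell\ln\frac1\ell$ and $\Psi\ge c\mu\ell^\alpha$. Since
$\alpha(1+s)=1-s$, it follows that
\[
 f\le C\mu^{-s}\min\bigl\{\lambda_\eps\ell^{-s\alpha},\ \ell^s\ln\tfrac1\ell\bigr\}.
\]
We use the first entry when $\ell\ge\sqrt\eps$, noting that
$\lambda_\eps\eps^{-s\alpha/2}=\eps^{s/2}$, and the second when $\ell\le\sqrt\eps$.
For small $\eps$ this yields
\[
 0\le f\le Ad^{-s}\quad\text{in }\mathcal T,\qquad A=C\eps^{s/2}\ln\tfrac1\eps .
\]
Extend $f$ by zero to $\T^{++}$ and then oddly, and let $v=-\Delta^{-1}f$.
Lemma~\ref{lem:pot} with $\beta=1-s$ gives $\|v\|_{C^{1,1-s}(\T^2)}\le CA$. The
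difference $W-v$ is harmonic in $\mathcal T$, vanishes on the axes, and is bounded
by $C\lambda_\eps+CA\le CA$. By Schwarz reflection it is harmonic in
$\{|x_1|+|x_2|<0.48\}$. This set contains $\overline{B_{1/3}}$, because
$\sqrt2/3<0.48$. Interior estimates for harmonic functions give
$\|W-v\|_{C^2(\overline{B_{1/3}})}\le CA$, and the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
\textbf{Part 1: Continuity and convergence.}
Let $0\le\eps<\delta<\eps_0$. Write $b_\eps=(\eps/\phi_\eps)^s$, so that
$-\Delta\phi_\eps=\max\{1,b_\eps\}$. We claim that
\begin{equation}\label{eq:b}
 (\eps/\delta)^s\,b_\delta\le b_\eps\le b_\delta\quad\text{in }\T^{++}.
\end{equation}
This is trivial for $\eps=0$. For $\eps>0$ let $k=\delta/\eps>1$. Then
\[
 -\Delta\phi_\eps\le g_\delta(\phi_\eps),\qquad
 -\Delta(k\phi_\eps)=k\,g_\delta(k\phi_\eps)\ge g_\delta(k\phi_\eps).
\]
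Lemma~\ref{lem:comp} gives $\phi_\eps\le\phi_\delta\le k\phi_\eps$, which is
\eqref{eq:b}.

Put $t=\lambda_\eps/\lambda_\delta\in[0,1)$, so that
$1-(\eps/\delta)^s=1-t^{1+s}\le2(1-t)$. By \eqref{eq:b} and Lemma~\ref{lem:ball},
\[
 |\Delta(\phi_\delta-\phi_\eps)|\le b_\delta-b_\eps\le2(1-t)\,b_\delta
 \le4(\lambda_\delta-\lambda_\eps)\,d^{\alpha-1}\quad\text{in }\T^{++}.
\]
Lemma~\ref{lem:pot} with $\beta=\alpha$ now gives \eqref{eq:lip}.

\medskip\noindent\textbf{Part 2: Sharpness.}
By Part 1, $\phi_\eps\in C^{1,\alpha}(\T^2)$. Both $\phi_\eps$ and $\psi_0$ vanish
on the two axes, so their values and gradients vanish at the origin. If
$\phi_\eps$ were in $C^{1,\beta}$ with $\beta>\alpha$, we would have
$\phi_\eps(\tau,\tau)=o(\tau^{1+\alpha})$ as $\tau\to0$. But Lemma~\ref{lem:ball}
gives
\[
 \phi_\eps(\tau,\tau)\ge\tfrac14\lambda_\eps\tau^{1+\alpha}\qquad(0<\tau\le\tfrac14).
\]
Hence $\phi_\eps\notin C^{1,\beta}(\T^2)$. On the other hand, $\psi_0\in C^{1,\beta}$
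for all $\beta<1$, so $\psi_0(\tau,\tau)=o(\tau^{1+\alpha})$. Therefore
\[
 \tfrac14\lambda_\eps
 \le\liminf_{\tau\to0^+}\frac{(\phi_\eps-\psi_0)(\tau,\tau)}{\tau^{1+\alpha}}
 \le2\,\|\phi_\eps-\psi_0\|_{C^{1,\alpha}(\T^2)},
\]
which completes the proof.\qed

\appendix
\section{Bounds for $\psi_0$ and $\Psi$}
Estimates of the following kind are known from \cite{BC,EH}. We include proofs to
keep the paper self-contained.

\begin{lemma}[The patch]\label{lem:psi0}
In $\T^{++}$,
\[
 \tfrac12x_1x_2\ln\frac1{2\ell}\le\psi_0\le x_1x_2\ln\frac1\ell .
\]
\end{lemma}

\begin{proof}
The function $h=x_1x_2\ln\frac1\ell$ satisfies
$-\Delta h=2-2x_1x_2/\ell^2\in[\frac32,2]$, and $h\ge0$ on $\partial\T^{++}$. The
function $h_-=\frac12(h-x_1x_2\ln2)$ satisfies $-\Delta h_-\le1$, and $h_-\le0$ on
$\partial\T^{++}$. Since $-\Delta\psi_0=1$ with zero boundary values, the maximum
principle gives $h_-\le\psi_0\le h$.
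\end{proof}

\begin{lemma}[The homogeneous solution]\label{lem:Psi}
Problem \eqref{eq:Psi} has exactly one positive solution that is homogeneous of
degree $1+\alpha$. It satisfies
\[
 c\,x_1x_2\,\ell^{\alpha-1}\le\Psi\le C\,x_1x_2\,\ell^{\alpha-1}
 \quad\text{in }\R^{++}.
\]
\end{lemma}

\begin{proof}
Let $\gamma=1+\alpha<2$. For $\Psi=r^\gamma K(\theta)$ in polar coordinates,
\eqref{eq:Psi} becomes
\[
 K''=-\gamma^2K-K^{-s}\quad\text{on }(0,\tfrac\pi2),\qquad K(0)=K(\tfrac\pi2)=0 .
\]
A positive solution of this differential equation with maximum $m$ is concave and
symmetric about its maximum point, and it obeys
\begin{equation}\label{eq:energy}
 (K')^2=\gamma^2(m^2-K^2)+\tfrac2{1-s}\bigl(m^{1-s}-K^{1-s}\bigr).
\end{equation}
It therefore reaches zero at distance
\[
 L(m)=\int_0^1\Bigl(\gamma^2(1-t^2)+\tfrac2{1-s}\,m^{-1-s}(1-t^{1-s})\Bigr)^{-1/2}dt
\]
from that point. The function $L$ is continuous and strictly increasing, with limits
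$0$ as $m\to0$ and $\frac\pi{2\gamma}>\frac\pi4$ as $m\to\infty$. So exactly one $m$
has $L(m)=\frac\pi4$, which proves existence and uniqueness. By \eqref{eq:energy},
$K'$ is bounded, so $K\le C\sin2\theta$. By concavity, $K\ge c\sin2\theta$. Finally,
$r^\gamma\sin2\theta=2x_1x_2r^{\alpha-1}$ and $r\le\ell\le\sqrt2\,r$.
\end{proof}

\end{document}
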